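\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\renewcommand{\hat}{\widehat}

\title{From population recovery to mixtures of product\\ distributions in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A population consists of $k$ unknown classes. Each member answers $d$ questions
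independently, with probabilities determined by the class, and we want to learn
the distribution of the answers. This is the problem of learning a mixture of
product distributions. For statistical query algorithms its complexity is
$d^{\Omega(\log k)}$, yet one special case, noisy population recovery, is
solvable in polynomial time. We study two extensions of that case:
\begin{itemize}
\item in the repeated poll, the classes are arbitrary and each person answers
the questionnaire twice;
\item in the poll through a channel, each class is a string, observed once
through an arbitrary known memoryless channel.
\end{itemize}
For the repeated poll we learn the joint law of the two responses to total
variation $\epsilon$ in time polynomial in $k$, $d$, $1/\epsilon$ and the
alphabet size. No separation, rank or weight condition is needed. This gives
polynomial-time algorithms for mixtures of diploid genotypes and of Poisson
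counts from a single response, and for clustering at logarithmic separation.

For the poll through a channel, with class weights at least inverse polynomial,
we find the boundary of tractability. If no row of the channel is a convex
combination of the other rows, polynomial time suffices. Otherwise statistical
query algorithms need $d^{\Omega(\log k)}$ resources.

The first algorithm builds, on each interval of coordinates, $k+1$ distributions
whose span nearly contains every class of appreciable weight. A telescoping
identity squares the error of these spans, which stops it from accumulating.
\end{abstract}

\section{Introduction}

\subsection{Formulation}

Let $\Sigma$ be an alphabet of size $q\ge2$. Class $j\in[k]$ has weight $w_j$
and response distribution
\[
P_j=p_{j1}\otimes\cdots\otimes p_{jd}\quad\text{on }\Sigma^d.
\]
A random person produces a sample from $\bar P=\sum_jw_jP_j$. Noisy
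\emph{population recovery} with support size $k$ is the case where
$\Sigma=\{0,1\}$ and every $p_{ji}$ is one of two known distributions, those of
a $0$ and of a $1$ after a random bit flip. We consider two larger models.
\begin{itemize}
\item \textbf{Repeated poll.} The $w_j$ and $p_{ji}$ are arbitrary and unknown.
A sample is a pair $(Y,Y')$ of independent responses from one random class. Its
law is
\begin{equation}\label{eq:R}
R=\sum_{j=1}^k w_j\,P_j\otimes P_j.
\end{equation}
\item \textbf{Poll through a channel.} A finite channel $W$ is known. Its rows
$W_a$, $a\in A$, are distinct distributions on $\Sigma$. For $x\in A^d$ put
$W_x=W_{x_1}\otimes\cdots\otimes W_{x_d}$. The population $\pi$ is an unknown
distribution on $A^d$ with at most $k$ atoms, and a sample is drawn from
$\pi W=\sum_x\pi(x)W_x$.
\end{itemize}
In neither model are the classes identifiable in general. The goal is therefore
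to estimate the law of a sample in total variation. A polynomial number of
samples is enough by a standard covering argument. The question is the running
time.

\subsection{Prior work}

Learning mixtures of product distributions goes back to Kearns et
al.~\cite{KMRRSS}. For binary answers, Feldman, O'Donnell and
Servedio~\cite{FOS} gave an algorithm running in time $(d/\epsilon)^{O(k^3)}$,
and Chen and Moitra~\cite{CM} lowered the exponent to $O(k^2)$. These mixtures
encode decision trees and sparse parities, and statistical query algorithms
need $d^{\Omega(\log k)}$ resources to learn them \cite{FOS,CM}.

Population recovery was introduced in \cite{DRWY,WY}. Without a bound on the
support, Polyanskiy, Suresh and Wu~\cite{PSW} and De, O'Donnell and
Servedio~\cite{DOS} showed that bit-flip noise makes the sample complexity
$\exp(\Theta(d^{1/3}))$ at constant accuracy. With support size $k$, the work of
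Wigderson and Yehudayoff~\cite{WY} and Lovett and Zhang~\cite{LZ15} led to the
polynomial-time algorithm of De, Saks and Tang~\cite{DST}. When the flip
probabilities are unknown, Lovett and Zhang~\cite{LZ17} obtained
quasipolynomial time.

Gaussian location mixtures are another tractable family. Diakonikolas and
Kane~\cite{DK} learn them in polynomial time when the means are suitably
bounded, and Do and Dao~\cite{DD} recently gave a further polynomial-time
density estimator. Several responses from one class have been studied mainly for
identifiability, or on a domain small enough to list \cite{RSS,VS}. Here the
domain has size $q^d$.

This leaves three questions.
\begin{itemize}
\item Does a small amount of extra data make \emph{all} mixtures of product
distributions learnable in polynomial time?
\item Which property of the channel makes population recovery tractable?
\item Can the noise be unknown?
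\end{itemize}

\subsection{New results}

Our main result is that one extra response removes the barrier. Call a
distribution on strings a \emph{model} if it comes with a routine returning the
conditional law of the next symbol given any prefix. A model can be both
evaluated and sampled.

\begin{theorem}[Repeated poll]\label{thm:two}
There is an algorithm that, given $k,\epsilon,\delta$ and independent samples
from any law $R$ of the form \eqref{eq:R}, outputs a model $\hat R$ with
$\TV(\hat R,R)\le\epsilon$ with probability at least $1-\delta$. Its sample size
and running time, and the running time of the model, are
$\poly(k,d,q,1/\epsilon,\log(1/\delta))$.
\end{theorem}

The degree of the polynomial is an absolute constant. The marginals $p_{ji}$ may
vanish, coincide or be linearly dependent, and the weights may be arbitrarily
small. The first half of $\hat R$ is a model $\hat P$ for $\bar P$.

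In several standard families one response already contains two.

\begin{corollary}[Counts and genotypes]\label{cor:split}
Consider a mixture of $k$ product distributions whose marginals are all
$\mathrm{Bin}(2m,\theta_{ji})$, or all $\mathrm{Poi}(\theta_{ji})$ with
$\theta_{ji}\le m$. From ordinary samples one can, with high probability, learn
a sampler within total variation $\epsilon$ in time $\poly(k,d,m,1/\epsilon)$.
\end{corollary}

The case $\mathrm{Bin}(2,\theta)$ is the model of population structure without
admixture for diploid genotypes \cite{PSD}. It is thus learnable in polynomial
time for every number of populations, although the haploid case
$\mathrm{Bin}(1,\theta)$ is the general binary problem.

\begin{corollary}[Clustering]\label{cor:cluster}
Suppose that $w_j\ge w$ for all $j$, and that
$\sum_iH^2(p_{ji},p_{li})\ge2\log(1/\rho)$ for all $j\ne l$. Let
$\TV(\hat R,R)\le\epsilon$. Given single responses $y\sim P_j$ and $y'\sim P_l$
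of two new people, declare $j=l$ if $\hat R(y,y')\ge\frac12\hat P(y)\hat P(y')$.
For every $j,l$ this rule errs with probability $O((k\rho+\epsilon)/w^2)$.
\end{corollary}

For comparable weights, a squared Hellinger separation of order $\log k$ is
therefore enough.

We turn to the second model. A channel is in \emph{convex position} if no row is
a convex combination of the other rows. This is weaker than linear independence
and allows $|A|$ to be much larger than $q$. A \emph{statistical query}
algorithm with tolerance $\kappa$ sees the data only through expectations of
$[-1,1]$-valued functions, each reported with an adversarial error of at most
$\kappa$.

\begin{theorem}[Poll through a channel]\label{thm:channel}
For every finite channel $W$ there is $C=C(W)$ such that the following hold.
\begin{enumerate}
\item[(a)] Suppose $W$ is in convex position and every atom of $\pi$ has weight
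at least $w$. In time $(2d/(w\epsilon))^C\log(2/\delta)$ one can find, with
probability at least $1-\delta$, a list of at most $(2/w)^C$ strings containing
the support of $\pi$, and a distribution $\hat\pi$ on the list with
$\TV(\hat\pi W,\pi W)\le\epsilon$.
\item[(b)] Suppose $W$ is not in convex position. Let
$t=\lfloor\log k/\log|A|\rfloor$ satisfy $\binom dt\ge6$. Consider a statistical
query algorithm with tolerance $\kappa$ that, with probability at least $2/3$,
learns $\pi W$ to total variation $k^{-C}$ whenever $\pi$ has at most $k$ atoms,
each of weight at least $k^{-C}$. It makes at least $2\kappa^2\binom dt$
queries.
\end{enumerate}
\end{theorem}

Both of our algorithms are statistical query algorithms with inverse polynomial
tolerance. Within this class Theorem~\ref{thm:channel} is a dichotomy, and part
(b) with a binary output shows that Theorem~\ref{thm:two} needs the second
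response.

\begin{remark}[Unknown noise]
Take the rows $\mathrm{Bern}(0.1)$, $\mathrm{Bern}(0.9)$ and
$\mathrm{Bern}(0.3)$. In the hard instances of Section~\ref{sec:lb}, each
coordinate uses either only the first two rows or only the third. These are
instances of noisy population recovery with unknown flip probabilities in
$\{0.1,0.3\}$. So no statistical query algorithm learns their laws in polynomial
time, even though the noise is bounded away from $1/2$.
\end{remark}

\begin{remark}[Known noise hides a repeated poll]
Let $x,Y\in\{\pm1\}$ with $\Expect[Y\mid x]=\mu x$ and $\mu$ known. Given $Y$,
output $(b,b')\in\{\pm1\}^2$ with probability
$\frac14(1+Y(b+b')/2+\mu^2bb'/4)$. Given $x$, this pair has probability
$\frac14(1+\mu xb/2)(1+\mu xb'/2)$. One noisy string thus yields two
conditionally independent noisier ones. Cloning of this kind is used in
average-case reductions \cite{BBH}.
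\end{remark}

\begin{remark}[Limitations]
The model in Theorem~\ref{thm:two} need not be a mixture of $k$ product
distributions, and the polynomial has a large degree.
Theorem~\ref{thm:channel}(a) depends on the least weight and estimates $\pi W$
rather than $\pi$, so it does not contain the theorem of \cite{DST}. We do not
know whether the dependence on $w$ can be removed for all channels in convex
position.
\end{remark}

\subsection{Technical contributions}

For any bounded feature map $\phi$, the matrix $\Expect[\phi(Y)\phi(Y')^\top]$
is a sum of $k$ positive semidefinite matrices of rank one. No class can cancel
another in this sum. This suggests adding one coordinate at a time and
projecting back to about $k$ dimensions. Recursive projections of this kind
appear in the Gaussian algorithms of Liu and Li~\cite{LL} and Diakonikolas and
Kane~\cite{DK}, where they are orthogonal in a fixed tensor product of Euclidean
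spaces.

General classes may be mutually singular, so we work in $\ell_1$. There each
projection amplifies the error, and $d$ of them would leave nothing. Our
remedy is to improve the approximation before every projection, without using
data. From spans with error $\eta$ on the prefixes and suffixes of an interval,
we build a polynomially larger span with error $O(d\eta^2)$ on the whole
interval. The identity behind this has the form of the tangent-space projection
for tensor trains \cite{LOV}. For product distributions it needs neither
orthogonality nor nested spans, and so it holds in $\ell_1$.

Two further points matter. Signed combinations of models cannot be sampled in
general, so we choose the new basis among nearly nonnegative combinations. For
this we use barycentric spanners \cite{AK}, as was done for sequence models with
conditional queries in \cite{MKKZ,LM}. Also, classes of tiny weight may be
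approximated very badly. They do no harm, because each still contributes only
rank one to the matrix above.

Theorem~\ref{thm:channel}(a) uses the prefix search of \cite{DRWY}, with a
linear program deciding which prefixes survive. As in \cite{PSW}, the program is
controlled by test functions. Convex position provides tests whose mean is
nonnegative on \emph{every} input string. Combined with the device of
\cite{LZ15} for suppressing distant strings, they confine the heavy atoms of
every population that fits the data to one short list. Part (b) adapts the usual
sparse parity construction.

Section~\ref{sec:dict} collects the tools common to both algorithms.
Sections~\ref{sec:two} and~\ref{sec:channel} prove the two theorems, and
Appendix~\ref{app:cor} proves the corollaries.

\subsection{Notations}

For a real function $f$ on a finite set, $\|f\|=\sum_y|f(y)|$, so that
$\TV(P,Q)=\frac12\|P-Q\|$. Its positive and negative parts are $f_+,f_-\ge0$.
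Norms of coefficient vectors carry subscripts. We write
$H^2(P,Q)=\sum_y(\sqrt{P(y)}-\sqrt{Q(y)})^2$, and $\dist$ for Hamming distance.
For an interval $I\subset[d]$, $P^I$ is the marginal of $P$ on $\Sigma^I$. For a
prefix $u$, $f(u)$ is the sum of $f$ over all completions of $u$. Throughout,
$\epsilon,\delta\in(0,1)$.

\section{Dictionaries of distributions}\label{sec:dict}

A \emph{dictionary} is a list $\calF=(F_1,\dots,F_N)$ of models on the same
space. For $c\in\reals^N$ let $F_c=\sum_ac_aF_a$. We say that $\calF$
\emph{$(\Lambda,\eta)$-approximates} $P$ if some $c$ satisfies
\[
\sum_ac_a=1,\qquad\|c\|_1\le\Lambda,\qquad\|F_c-P\|\le\eta.
\]
Put $S=\sum_aF_a$, and define features $\phi_a=F_a/S$, with $\phi=0$ where
$S=0$. For a signed measure $f$ let
\[
m(f)=\sum_yf(y)\phi(y)\in\reals^N,\qquad\text{and put}\qquad
K_{ab}=m_a(F_b).
\]
Then $m(F_c)=Kc$. Since $\phi_a\ge0$ and $\sum_a\phi_a\le1$,
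\begin{equation}\label{eq:contract}
\|m(f)\|_1\le\|f\|.
\end{equation}
By Hoeffding's inequality, $K$ can be estimated to inverse polynomial accuracy
by sampling the models, and $m(P)$ by sampling $P$. On the span of the
dictionary, \eqref{eq:contract} has a converse.

\begin{lemma}\label{lem:mom}
For every $c\in\reals^N$ we have $\|F_c\|^2\le N\|c\|_1\|Kc\|_\infty$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality on the support of $S$,
\[
\|F_c\|^2\le\Big(\sum_yS(y)\Big)\sum_y\frac{F_c(y)^2}{S(y)}=N\,c^\top Kc.
\qedhere
\]
\end{proof}

A combination that is close to a probability distribution can be turned into a
model.

\begin{lemma}\label{lem:round}
Given $f=F_c$ on $\Sigma^\ell$ and $\theta\in(0,1)$, one can define a model
$f^\flat$ such that $\|f^\flat-P\|\le3\ell\theta$ for every distribution $P$
with $\|f-P\|\le\theta$. Its conditional probabilities have $O(\log(q/\theta))$
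bits.
\end{lemma}
\begin{proof}
For a prefix $u$ let $v'=(f(us)_+)_{s\in\Sigma}$. This vector is computable from
the prefix probabilities of the $F_a$. Let $f^\flat(\cdot\mid u)$ be
$v'/\|v'\|_1$, or uniform if $v'=0$, rounded to a dyadic probability vector
within $\ell_1$-distance $\theta$.

Put $v=(P(us))_{s\in\Sigma}$. The triangle inequality gives
\[
P(u)\,\|f^\flat(\cdot\mid u)-P(\cdot\mid u)\|\le2\|v-v'\|_1+\theta P(u).
\]
Summed over the prefixes of a given length, the right side is at most $3\theta$.
Replacing the conditional laws one position at a time proves the claim.
\end{proof}

We also use the following theorem of Awerbuch and Kleinberg~\cite{AK}. Let a
compact set $V$ span a linear space of dimension $r$. With $\poly(r)$ linear
optimizations over $V$ one can find $v^1,\dots,v^r\in V$ such that every $v\in
V$ equals $\sum_s\alpha_sv^s$ with all $|\alpha_s|\le2$. We call these points a
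\emph{spanner}. For us $V$ is a linear image of a polytope, so its span and the
optimizers are found by linear programming.

\section{The repeated poll}\label{sec:two}

Throughout this section let
\[
M=8d^3q^3(2k+2)^4.
\]
The proof of Theorem~\ref{thm:two} alternates two operations.
\begin{enumerate}
\item Section~\ref{sec:square} enlarges the dictionaries and reduces the error
from $\eta$ to $M\eta^4$.
\item Section~\ref{sec:compress} uses the data to shrink a dictionary to $k+1$
elements. This raises the error from $\zeta$ to $M^2\sqrt\zeta$.
\end{enumerate}
For $\eta\le M^{-3}$ the two together do not increase the error.

\subsection{Squaring the error}\label{sec:square}

Let $I=[a,b]$ be nonempty. Suppose that a dictionary $\calF_J$ is given for
every proper prefix and proper suffix $J$ of $I$. The empty interval carries the
one trivial model. Define $\calF_I^+$ to consist of the models
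\begin{align*}
&F\otimes\delta_s\otimes F'&&(a\le i\le b,\ s\in\Sigma,\
F\in\calF_{[a,i-1]},\ F'\in\calF_{[i+1,b]}),\\
&F\otimes F'&&(a\le i<b,\ F\in\calF_{[a,i]},\ F'\in\calF_{[i+1,b]}),
\end{align*}
where $\delta_s$ is the point mass at $s$ in coordinate $i$.

\begin{prop}\label{prop:square}
Let $P=\bigotimes_ip_i$ be a product distribution. Suppose each $\calF_J$ has at
most $N$ elements and $(\Lambda,\eta)$-approximates $P^J$. Then $\calF_I^+$ has
at most $2dqN^2$ elements and $(2d\Lambda^2,2d\eta^2)$-approximates $P^I$.
\end{prop}
\begin{proof}
The size bound is immediate. Write the given approximations as
\[
A_i=P^{[a,i]}+\alpha_i\quad(a-1\le i<b),\qquad
B_i=P^{[i+1,b]}+\beta_i\quad(a\le i\le b),
\]
where $\|\alpha_i\|,\|\beta_i\|\le\eta$ and $\alpha_{a-1}=\beta_b=0$. Set
\[
f=\sum_{i=a}^bA_{i-1}\otimes p_i\otimes B_i-\sum_{i=a}^{b-1}A_i\otimes B_i.
\]
As $p_i=\sum_sp_i(s)\delta_s$, this is a combination of elements of $\calF_I^+$.
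Its coefficients sum to $1$ and have $\ell_1$-norm at most $2d\Lambda^2$.

Expand $f$ in the errors. The terms with no error add up to $P^I$. For $a\le
i<b$, each of the terms $\alpha_i\otimes P^{[i+1,b]}$ and
$P^{[a,i]}\otimes\beta_i$ occurs once in each sum and cancels. The remaining
linear terms contain $\alpha_{a-1}$ or $\beta_b$ and vanish. Hence
\[
f-P^I=\sum_{i=a}^b\alpha_{i-1}\otimes p_i\otimes\beta_i
-\sum_{i=a}^{b-1}\alpha_i\otimes\beta_i.
\]
The norm is multiplicative on tensor products, so $\|f-P^I\|\le2d\eta^2$.
\end{proof}

The dictionary $\calF_I^+$ does not depend on $P$. It therefore improves the
approximation of all classes at once.

\subsection{Compression by the second response}\label{sec:compress}

\begin{prop}\label{prop:compress}
Let $\calF$ be a dictionary of $N\le M$ models on an interval $I$, and let
$\tau,\zeta\in(0,1/6)$. With $\poly(M,1/\tau,1/\zeta,\log(1/\delta))$ samples
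from $R$, calls to the models and further operations, one can construct a
dictionary $\calF'$ of at most $k+1$ models with the following property, which
holds with probability at least $1-\delta$. If $w_j\ge\tau$ and $\calF$
$(M,\zeta)$-approximates $P_j^I$, then $\calF'$
$(2k+2,M^2\sqrt\zeta)$-approximates $P_j^I$.
\end{prop}

Nothing is assumed about how well $\calF$ approximates the other classes.

\begin{proof}
\emph{Estimates.} Let $m_j=m(P_j^I)$. By \eqref{eq:R},
\begin{equation}\label{eq:gram}
G:=\Expect[\phi(Y_I)\phi(Y'_I)^\top]=\sum_{j=1}^kw_jm_jm_j^\top.
\end{equation}
Put $\xi=\tau\zeta^2/3$. From the data compute a symmetric $\hat G$ within $\xi$
of $G$ in operator norm. By sampling the models, compute $\hat K$ with all
entries within $\zeta/M^2$ of those of $K$. Then
\begin{equation}\label{eq:Khat}
\|(\hat K-K)c\|_2\le\zeta\|c\|_1/M\qquad\text{for all }c.
\end{equation}

The negative mass of $F_c$ is
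\[
\nu(c):=\|(F_c)_-\|=N\,\Expect_{y\sim S/N}\big[(c^\top\phi(y))_-\big].
\]
Let $\hat\nu$ be its empirical version, based on draws from $S/N$. On the ball
$\|c\|_1\le M$ the function $c\mapsto N(c^\top\phi(y))_-$ is bounded by $M^2$
and is $M$-Lipschitz in $\ell_1$. The ball has a $\zeta/(3M)$-net of size at
most $(7M^2/\zeta)^N$. By Hoeffding's inequality and a union bound, polynomially
many draws give $|\hat\nu-\nu|\le\zeta$ on the whole ball. All these estimates
hold together with probability at least $1-\delta$, and we assume that they do.

\emph{A subspace containing the classes.} Since $G$ has rank at most $k$, every
eigenvalue of $\hat G$ after the $k$ largest is at most $\xi$. An approximate
eigendecomposition thus gives a subspace $U$ of dimension at most $k$ such that
$v^\top\hat Gv\le2\xi$ for all unit vectors $v\perp U$. Every term in
\eqref{eq:gram} is positive semidefinite, so $w_j(v^\top m_j)^2\le v^\top
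Gv\le3\xi$ for such $v$. If $\Pi$ is the orthogonal projection onto $U$, then
\begin{equation}\label{eq:near}
\|m_j-\Pi m_j\|_2\le\zeta\qquad\text{whenever }w_j\ge\tau.
\end{equation}

\emph{The new dictionary.} Consider the polytope
\[
\calC=\Big\{c:\ \sum_ac_a=1,\ \ \|c\|_1\le M,\ \ \hat\nu(c)\le2\zeta,\ \
\|\hat Kc-\Pi\hat Kc\|_\infty\le3\zeta\Big\}.
\]
With auxiliary variables it is described by polynomially many linear
inequalities. If it is empty, output the uniform distribution alone. Otherwise
choose $c^1,\dots,c^r\in\calC$ whose images under $c\mapsto(1,\Pi\hat Kc)$ form
a spanner of the image of $\calC$. That image lies in $\reals\times U$, so $r\le
k+1$.

Each $F_{c^s}$ has total mass $1$ and negative mass at most $3\zeta$. It is
therefore within $6\zeta$ of its normalized positive part. Apply
Lemma~\ref{lem:round} with $\theta=6\zeta$ to obtain a model $F'_s$ with
\begin{equation}\label{eq:rounded}
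\|F'_s-F_{c^s}\|\le24d\zeta.
\end{equation}
Output $\calF'=(F'_1,\dots,F'_r)$.

\emph{Accuracy.} Let $w_j\ge\tau$, and let $c$ witness that $\calF$
$(M,\zeta)$-approximates $P_j^I$. Then $\nu(c)\le\zeta$, and
$\|Kc-m_j\|_2\le\zeta$ by \eqref{eq:contract}. Together with \eqref{eq:Khat} and
\eqref{eq:near}, this shows that $c\in\calC$. Hence there are $\alpha_s$ with
$|\alpha_s|\le2$ and $\sum_s\alpha_s=1$ such that
\[
e:=c-\sum_s\alpha_sc^s\qquad\text{satisfies}\qquad\Pi\hat Ke=0.
\]
We have $\|e\|_1\le(2k+3)M$. The last constraint of $\calC$ gives $\|\hat
Ke\|_\infty\le3(2k+3)\zeta$, and then $\|Ke\|_\infty\le4(2k+3)\zeta$ by
\eqref{eq:Khat}. Lemma~\ref{lem:mom} yields $\|F_e\|\le2(2k+3)M\sqrt\zeta$.
Using \eqref{eq:rounded},
\[
\Big\|P_j^I-\sum_s\alpha_sF'_s\Big\|
\le\zeta+2(2k+3)M\sqrt\zeta+24d(2k+2)\zeta\le M^2\sqrt\zeta.\qedhere
\]
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
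Set
\[
\eta=\epsilon^2/M^3,\qquad\zeta=M\eta^4,\qquad\tau=\eta/k,
\]
and call a class \emph{heavy} if $w_j\ge\tau$. In order of increasing length, we
construct for every interval $I$ a dictionary $\calF_I$ such that
\begin{equation}\label{eq:inv}
|\calF_I|\le k+1,\quad\text{and $\calF_I$ $(2k+2,\eta)$-approximates $P_j^I$ for
every heavy $j$.}
\end{equation}
Each step uses fresh samples and has failure probability at most
$\delta/(d^2+1)$.

\emph{Induction.} The empty interval is trivial. Let $I$ be nonempty, and
suppose that \eqref{eq:inv} holds for all shorter intervals. Form $\calF_J^+$
for each nonempty proper prefix or suffix $J$ of $I$. Apply the construction of
Section~\ref{sec:square} once more, now on $I$ and to the dictionaries
$\calF_J^+$. By two applications of Proposition~\ref{prop:square}, the result
has at most $8d^3q^3(k+1)^4\le M$ elements. It approximates every heavy $P_j^I$
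with coefficient norm at most $8d^3(2k+2)^4\le M$ and error at most
$8d^3\eta^4\le\zeta$. Let $\calF_I$ be its compression by
Proposition~\ref{prop:compress}. The new error is
\[
M^2\sqrt\zeta=M^{5/2}\eta^2\le\eta,
\]
which proves \eqref{eq:inv}.

\emph{The final fit.} Now let $\calF$ consist of all $F\otimes F'$ with
$F,F'\in\calF_{[d]}$. It has $N\le(k+1)^2$ elements. Put $\Lambda=(2k+2)^2$. If
$\|f-P_j\|\le\eta$, then $\|f\otimes f-P_j\otimes P_j\|\le3\eta$. The classes
that are not heavy have total weight at most $\eta$, and we replace them by any
one element of $\calF$. Thus $\calF$ $(\Lambda,5\eta)$-approximates $R$, say
with coefficients $c^*$.

For this dictionary, compute $\hat m$ within $\eta$ of $m(R)$ and $\hat K$
within $\eta/\Lambda$ of $K$, entrywise. By linear programming find $c$ with
\[
\|c\|_1\le\Lambda,\qquad\|\hat Kc-\hat m\|_\infty\le7\eta.
\]
The program is feasible, since $c^*$ satisfies it. We get
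$\|K(c-c^*)\|_\infty\le16\eta$, and Lemma~\ref{lem:mom} gives
\[
\|F_c-R\|\le5\eta+\sqrt{32N\Lambda\eta}\le2\sqrt{M\eta}=2\epsilon/M.
\]
Lemma~\ref{lem:round} with $\ell=2d$ produces a model $\hat R$ with
$\|\hat R-R\|\le12d\epsilon/M\le\epsilon$.

\emph{Running time.} There are $O(d^2k)$ models in the dictionaries $\calF_I$.
Each is specified by at most $M$ coefficients and by models on strictly shorter
intervals. To evaluate them along a string $y$, keep one table indexed by a
model and a position $i$ in its interval. The entry is the conditional law at
$i$ given the symbols of $y$ that precede $i$ in that interval. Each entry is
computed with polynomially many operations from entries for shorter intervals at
positions up to $i$. So the table is filled in polynomial time, and it can be
extended one symbol at a time for sampling.

Rounding is part of the definition of each model in Lemma~\ref{lem:round}. The
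entries therefore have $O(\log(q/\zeta))$ bits at every depth of the recursion,
and all the linear programs have polynomial bit size. Finally, $\hat R$ needs
one table for each of the two responses.
\end{proof}

\section{The poll through a channel}\label{sec:channel}

\subsection{A short list of possible atoms}

Let $W$ be in convex position. By the separating hyperplane theorem there are
constants $\gamma\in(0,1]$ and $L\ge1$, and functions $g_a:\Sigma\to[-L,L]$,
such that $D_a(b):=\sum_sW_b(s)g_a(s)$ satisfies
\begin{equation}\label{eq:expose}
D_a(a)=0,\qquad\gamma\le D_a(b)\le1\quad(b\ne a).
\end{equation}
For $x,y\in A^d$ and $T\subset[d]$, say that \emph{$y$ beats $x$ on $T$} if the
observed string $Y$ satisfies
\[
\sum_{i\in T}\big(g_{x_i}(Y_i)-g_{y_i}(Y_i)\big)>0.
\]
Suppose $x$ and $y$ differ in $\Delta$ positions of $T$. The sum has mean at
least $\gamma\Delta$ under $W_y$ and at most $-\gamma\Delta$ under $W_x$. With
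$\beta=\gamma^2/(8L^2)$, Hoeffding's inequality gives
\begin{equation}\label{eq:beat}
W_y(y\text{ beats }x)\ge1-e^{-\beta\Delta},\qquad
W_x(y\text{ beats }x)\le e^{-\beta\Delta}.
\end{equation}
Define
\[
r=\Big\lceil\frac1\beta\log\frac{8k}w\Big\rceil,\qquad
r'=r+\Big\lceil\frac1\beta\log\frac{8k}{w\gamma^r}\Big\rceil,\qquad
\xi=\frac w4\Big(\frac\gamma L\Big)^r.
\]

Many populations may have the same output law. The next result shows that their
heavy atoms all lie in one small set.

\begin{prop}\label{prop:list}
Let $\pi$ have at most $k$ atoms. There is a set $\calT$ of at most
$k^2|A|^{r'}$ strings such that every distribution $\pi'$ with $\|\pi'W-\pi
W\|\le\xi$ satisfies $\pi'(y)<w$ for all $y\notin\calT$.
\end{prop}
\begin{proof}
Let $\calX$ be the support of $\pi$. For each pair $x,z\in\calX$ with
$\dist(x,z)\le r'$, put into $\calT$ all strings that agree with $x$ wherever
$z$ does. This gives the stated size. Fix $y\notin\calT$.

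Suppose first that $\dist(y,x)>r$ for all $x\in\calX$. Let $B$ be the event that
$y$ beats every $x\in\calX$ on $[d]$. By \eqref{eq:beat}, $W_y(B)\ge7/8$ and
$\pi W(B)\le w/8$. Hence $\frac78\pi'(y)\le w/8+\xi$, and $\pi'(y)<w$.

Otherwise choose $x\in\calX$ for which $E=\{i:y_i\ne x_i\}$ has at most $r$
elements. Call $z\in\calX$ \emph{far} if $\dist(x,z)>r'$. A far string differs
from $y$ in more than $r'-r$ positions outside $E$. Let $B$ now be the event
that $y$ beats every far string on $[d]\setminus E$, and define
\[
h(Y)=\mathbf 1_B(Y)\prod_{i\in E}g_{x_i}(Y_i).
\]
The two factors depend on disjoint coordinates. So for every $u\in A^d$,
\begin{equation}\label{eq:positive}
\Expect_{W_u}h=W_u(B)\prod_{i\in E}D_{x_i}(u_i)\ge0.
\end{equation}
We evaluate this with \eqref{eq:expose} and \eqref{eq:beat}.
\begin{itemize}
\item For $u=y$ it is at least $\frac78\gamma^r$.
\item For a far $u\in\calX$ it is at most $e^{-\beta(r'-r)}\le w\gamma^r/8$.
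\item For any other $u\in\calX$ it is zero. Indeed, as $y\notin\calT$, some
$i\in E$ has $u_i=x_i$.
\end{itemize}
Since $|h|\le L^r$, the positivity in \eqref{eq:positive} gives
\[
\tfrac78\gamma^r\pi'(y)\le\Expect_{\pi'W}h\le\Expect_{\pi W}h+L^r\xi
\le\tfrac38w\gamma^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:channel}(a)]
We may take $k=\lfloor1/w\rfloor$. Then $r'=O(\log(2/w))$, so $k^2|A|^{r'}$ and
$1/\xi$ are at most $(2/w)^{O(1)}$, with constants depending on $W$.

Let $\pi_i$ be the law of the first $i$ input symbols. It too has at most $k$
atoms, each of weight at least $w$. Starting from the empty string, we construct
lists $\calS_i\supset\mathrm{supp}\,\pi_i$ with $|\calS_i|\le k^2|A|^{r'}$.

At step $i$ use the dictionary $(W_y:y\in\calS_{i-1}\times A)$, of size $N$. Put
$\zeta=\min(\xi,\epsilon)^2/(8N)$. Estimate $m(\pi_iW)$ and $K$ entrywise within
$\zeta$, by $\hat m$ and $\hat K$, with failure probability at most $\delta/d$.
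Call a probability vector $c$ \emph{feasible} if $\|\hat Kc-\hat
m\|_\infty\le2\zeta$. The vector $\pi_i$ is feasible. Every feasible $c$ has
$\|K(c-\pi_i)\|_\infty\le4\zeta$, so Lemma~\ref{lem:mom} gives
\[
\|cW-\pi_iW\|\le\sqrt{8N\zeta}=\min(\xi,\epsilon).
\]
Put $y$ into $\calS_i$ if some feasible $c$ has $c_y\ge w$, which a linear
program decides. Every atom of $\pi_i$ is kept, and
Proposition~\ref{prop:list} bounds the size of $\calS_i$. After step $d$, output
$\calS_d$ and a feasible vector supported on it. One exists, namely $\pi$.
\end{proof}

\subsection{Statistical query lower bound}\label{sec:lb}

\begin{proof}[Proof of Theorem~\ref{thm:channel}(b)]
Write $W_0=\sum_{a\in A'}\lambda_aW_a$, where $0\notin A'$ and all
$\lambda_a>0$. The rows are distinct, so $A'$ contains two different symbols
$a_1,a_2$. Put $\psi(a_1)=\lambda_{a_2}$, $\psi(a_2)=-\lambda_{a_1}$, and
$\psi=0$ elsewhere. On the support of $W_0$ let
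\[
f=\frac{\sum_a\lambda_a\psi(a)W_a}{W_0}.
\]
Then $|f|\le1$, $\Expect_{W_0}f=0$ and $\sigma^2:=\Expect_{W_0}f^2>0$.

For $T\subset[d]$ of size $t$, consider the strings that equal $0$ outside $T$
and take values in $A'$ on $T$. Give them the weights
\[
\pi_T(x)=\Big(1+\frac12\prod_{i\in T}\psi(x_i)\Big)\prod_{i\in T}\lambda_{x_i}.
\]
This is a distribution with at most $k$ atoms, each of weight at least
$\frac12(\min_a\lambda_a)^t$. With $Q=W_0^{\otimes d}$ and $f_T(Y)=\prod_{i\in
T}f(Y_i)$, we have
\[
\pi_TW=(1+f_T/2)\,Q.
\]
The functions $f_T$ are orthogonal in $L^2(Q)$, with squared norm $\sigma^{2t}$.
Testing with $f_T$ shows that $\TV(\pi_TW,\pi_{T'}W)\ge\sigma^{2t}/4$ for $T\ne
T'$. Choose $C$ so that all weights are at least $k^{-C}$ and
$k^{-C}<\sigma^{2t}/8$. Then any output is correct for at most one $T$.

For a query $h$ with $|h|\le1$, Bessel's inequality gives
$\sum_T(\Expect_Q[hf_T])^2\le1$. So $\Expect_Qh$ is a valid answer for all but
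at most $1/(4\kappa^2)$ sets $T$. Let the oracle give this answer whenever it is
valid. Fix the random bits of an algorithm making $n$ queries. It sees the same
answers for all but at most $n/(4\kappa^2)$ sets, and so it succeeds for at most
$n/(4\kappa^2)+1$ sets. Averaging over the random bits gives
$n/(4\kappa^2)+1\ge\frac23\binom dt$. Since $\binom dt\ge6$, we conclude that
$n\ge2\kappa^2\binom dt$.
\end{proof}

\appendix

\section{Proofs of the corollaries}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:split}]
We split each count into two, as in data thinning \cite{NDGW}. Given
$X\sim\mathrm{Bin}(2m,\theta)$, place its successes uniformly among $2m$ slots,
and let $Y,Y'$ count those in the two halves. They are independent
$\mathrm{Bin}(m,\theta)$ variables. Given $X\sim\mathrm{Poi}(\theta)$, draw
$Y\sim\mathrm{Bin}(X,1/2)$ and put $Y'=X-Y$. They are independent
$\mathrm{Poi}(\theta/2)$ variables. Neither rule depends on $\theta$, so
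applying it to every coordinate gives a sample of the form \eqref{eq:R}.

In the Poisson case, cap each of the $2d$ entries at $\lceil2dm/\epsilon\rceil$.
This preserves the form \eqref{eq:R}. By Markov's inequality it changes a sample
with probability at most $\epsilon/2$. Apply Theorem~\ref{thm:two} with accuracy
$\epsilon/2$. To generate a sample, draw $(Y,Y')$ from $\hat R$ and output
$Y+Y'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cluster}]
Let $\omega_j(y)=w_jP_j(y)/\bar P(y)$ be the posterior probability of class $j$.
For $l\ne j$, the Hellinger affinity of the two products gives
$\sum_y\min(P_j(y),P_l(y))\le\rho$. Hence
\[
\Expect_{P_j}[1-\omega_j]
\le\frac1{w_j}\sum_{l\ne j}\sum_y\min(w_jP_j(y),w_lP_l(y))\le\frac{k\rho}w.
\]
So, except with probability $40k\rho/w^2$, both people have posterior
probability at least $1-w/20$ on their own class. In that event
\[
\frac{R(y,y')}{\bar P(y)\bar P(y')}=\sum_s\frac{\omega_s(y)\omega_s(y')}{w_s}
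\]
is at least $0.9$ if the classes agree and at most $0.1$ if they differ.

Next, $P_j\otimes P_l\le w^{-2}\bar P\otimes\bar P$, while $\|\hat
R-R\|\le2\epsilon$ and $\|\hat P\otimes\hat P-\bar P\otimes\bar
P\|\le4\epsilon$. By Markov's inequality, except with probability
$60\epsilon/w^2$, both estimation errors at $(y,y')$ are at most $0.1\,\bar
P(y)\bar P(y')$. The rule is then correct.
\end{proof}

\end{document}
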